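\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}
\newcommand{\ma}{\text{\it MA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\moo}{\{-1,+1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main} (Restated)}
\numberwithin{equation}{section}

\newcommand{\mainthe}{Fix a constant $\epsilon>0$, and let
$2\leq k\leq(1-\epsilon)\log n$. There is a function
$F:(\zoo^n)^k\to\moo$, computable in time polynomial in $n$, such that
\[
N(-F)=O(\log n)
\qquad\text{and}\qquad
\ma(F)=\Omega\bigl((n/2^k)^{1/4}\bigr)=\Omega(n^{\epsilon/4}).
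\]
Consequently, $\coNP_k^{cc}\nsubseteq\MA_k^{cc}$ and
$\NP_k^{cc}\ne\coNP_k^{cc}$.}

\begin{document}

\title{A Simple Separation of $\coNP$ from $\MA$\\
in Multiparty Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavinsky and Sherstov showed that $\coNP\nsubseteq\MA$, and hence
$\NP\ne\coNP$, in number-on-forehead communication with
$k\leq(1-\epsilon)\log n$ players. We give a short, self-contained proof
for the same range of $k$. Our function is defined by multiplication in
$\F_{2^n}$ and has co-nondeterministic complexity $O(\log n)$,
Merlin-Arthur complexity $\Omega((n/2^k)^{1/4})$, and nondeterministic
complexity $\Omega(n/2^k)$. The proof rests on a Cauchy-Schwarz induction
and a finite-difference identity.
\end{abstract}

\section{Introduction}

In the number-on-forehead model of Chandra, Furst, and Lipton~\cite{CFL},
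an input to a function $F:(\zoo^n)^k\to\moo$ is shared among $k$ players so
that the $i$th player is missing only the $i$th argument. The players
evaluate $F$ by broadcasting bits and are charged for the number of bits
sent. Because any two players have most of the input in common, few lower
bound techniques apply, and even basic separations between modes of
communication have needed elaborate proofs. This paper simplifies one of
them.

\subsection{Previous Work and Our Results}

Write $N(F)$, $N(-F)$, and $\ma(F)$ for the nondeterministic,
co-nondeterministic, and Merlin-Arthur complexity of $F$. Requiring these
quantities to be polylogarithmic in $n$ defines the classes $\NP_k^{cc}$,
$\coNP_k^{cc}$, and $\MA_k^{cc}$.

Klauck~\cite{Kla} proved that $\coNP_2^{cc}\nsubseteq\MA_2^{cc}$. Gavinsky
and Sherstov~\cite{GS} extended this to all $k\leq(1-\epsilon)\log n$, with
an explicit function satisfying $N(-F)=O(\log n)$ and
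$\ma(F)=n^{\Omega(1)}$. Sherstov later obtained such separations for set
disjointness~\cite{She12,She14} and for CNF formulas~\cite{She22}. The
strongest of his Merlin-Arthur bounds is
$\Omega(n/(4^kk^2))^{1/2-\gamma}$ for any constant $\gamma>0$. It is larger
than ours for small $k$, but all of these later bounds become trivial at
$k=\frac12\log n$. As far as we know, the argument of~\cite{GS} has
remained the only one that covers the full range. We reprove their theorem
in the following quantitative form.

\begin{theorem}[Main Result]\label{thm:main}
\mainthe
\end{theorem}

A few more lines show that the same function has $N(F)=\Omega(n/2^k)$.

\subsection{Previous Techniques}

The proof in~\cite{GS} follows the pattern matrix method~\cite{She11}. It
starts from the Nisan-Szegedy bound on the approximate degree of
OR~\cite{NS} and extracts a dual witness by linear programming duality. The
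witness is applied to a subset of the bits of one argument, and this subset
is selected by a random function of the other arguments. The discrepancy of
the result is bounded, as in David and Pitassi~\cite{DP}, by analyzing the
overlaps among $2^{k-1}$ random sets. A variant of the generalized
discrepancy method then gives the Merlin-Arthur bound. To make the function
explicit, the selector is derandomized by the construction of David,
Pitassi, and Viola~\cite{DPV}.

\subsection{Our Approach}

We replace the selection of bits by multiplication in a field. Cut the
first argument $x$ into blocks of $O(\log n)$ bits. Multiply each block by
the product $y_1\cdots y_{k-1}$ of the other arguments, and keep one bit of
the result. Our function asks whether all of these bits are zero. A nonzero
bit is cheap to certify because its block is short. By linearity, the
parity of any $s$ of the bits is again one bit of a field product, and a
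short induction shows that its discrepancy is at most $2n^{-s}$. There is
no random selector, so there are no overlaps to analyze and nothing to
derandomize.

It follows that the acceptance probability of a cheap protocol, averaged
over the inputs that yield each pattern of bits, has very small high-order
Fourier coefficients. A finite-difference identity shows that such a
function cannot be large at the zero pattern and small at all others. This
step takes the place of the approximate degree bound and the duality
argument.

The ingredients have the following sources. The Cauchy-Schwarz induction is
due to Babai, Nisan, and Szegedy~\cite{BNS}, and Ford and G\'al~\cite{FG}
proved an $\Omega(n/2^k)$ bound for field multiplication.
Lemma~\ref{lem:disc} is a version of that bound in which one factor has low
entropy. Yang and Zhang~\cite{YZ} and Wang~\cite{Wang} compose a two-party
problem with a low-discrepancy function of $k-1$ arguments, as we do, to
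prove lower bounds for one-way protocols. For $k=2$, our function is a
block composition with inner product in the sense of Shi and Zhu~\cite{SZ}.
Turning a protocol into a polynomial by discarding high-order terms goes
back to Razborov~\cite{Raz} and was used for many players by
Sherstov~\cite{She12}. Lemma~\ref{lem:or} uses Minsky-Papert
symmetrization~\cite{MP} and a stripped-down form of \v{S}palek's dual
polynomial for OR~\cite{Spa}. Finally, like~\cite{GS}, we use Klauck's
error reduction~\cite{Kla} and the fact that OR has a single false input.
Our contribution is a choice of function for which these pieces combine
into a short proof.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:disc} bounds the
discrepancy of field products, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Section~\ref{sec:nondet} gives the sharper bound
for nondeterministic protocols.

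\section{Preliminaries}\label{sec:prelim}

As in~\cite{GS}, the value $-1$ means ``true.'' We write
$[m]=\{1,\dots,m\}$ and let $|z|$ be the Hamming weight of $z$. Logarithms
are binary, and all expectations and probabilities over inputs are uniform.
Asymptotic statements assume that $n$ is large in terms of $\epsilon$, and
their constants may depend on $\epsilon$ but not on $k$. The Fourier
expansion of $p:\zoo^m\to\R$ is
\[
p(z)=\sum_{S\subseteq[m]}\hat p(S)(-1)^{\sum_{j\in S}z_j},
\qquad
\hat p(S)=2^{-m}\sum_z p(z)(-1)^{\sum_{j\in S}z_j}.
\]

We identify $\zoo^n$ with the field $K=\F_2[t]/(h)$, where $h$ is
irreducible of degree $n$, by listing coefficients. Such an $h$ can be
found deterministically in time polynomial in $n$~\cite{Sho}; this fact is
needed only for the running time of $F$. Let $\lambda(u)$ be the first bit
of $u\in K$, and put $\omega(u)=(-1)^{\lambda(u)}$. Then
$\omega(u+v)=\omega(u)\omega(v)$ and $\Exp_u\omega(u)=0$.

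\subsection{Communication Complexity}

A \emph{Merlin-Arthur protocol} for $F$ begins with a public guess of $c_1$
bits. The players then run a public-coin protocol that sends at most $c_2$
bits and whose transcript determines whether they accept. If $F=-1$, some
guess must be accepted with probability at least $2/3$. If $F=+1$, every
guess must be accepted with probability at most $1/3$. The least possible
value of $c_1+c_2$ is $\ma(F)$. Forbidding coins gives $N(F)$, so
$\ma(F)\leq N(F)$.

A \emph{cylinder intersection} on $K^k$ is a product
$\chi=\phi_1\cdots\phi_k$ of functions $\phi_i:K^k\to\zoo$, where $\phi_i$
does not depend on the $i$th argument. For a deterministic protocol, the
indicator of the inputs that produce a given transcript is a cylinder
intersection, since no bit sent by player $i$ depends on the $i$th
argument. Summing over accepting transcripts and averaging over the coins
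gives the following standard fact:
\begin{quote}
The acceptance probability of a public-coin protocol that sends at most $C$
bits is a nonnegative linear combination of cylinder intersections, with
coefficients summing to at most $2^C$.
\end{quote}

\section{Discrepancy of Field Products}\label{sec:disc}

From now on, an input is written $(x,y)\in K^k$, where
$y=(y_1,\dots,y_{k-1})$.

\begin{lemma}\label{lem:disc}
Let $k\geq2$ and $0<\delta\leq1$ satisfy $\delta^{2^{k-1}}\geq2^{-n}$. Let
$f:K\to K$ be a map with $\Prob_{x,x'}[f(x)=f(x')]\leq\delta^2$. Then every
cylinder intersection $\chi$ on $K^k$ obeys
\[
\Bigl|\Exp_{x,y}\chi(x,y)\,\omega\bigl(f(x)\,y_1\cdots y_{k-1}\bigr)\Bigr|
\leq2\delta.
\]
\end{lemma}

\begin{proof}
We induct on $k$. Call the left-hand side $\Delta$. Write
$\chi(x,y)=\phi(y)\chi_x(y)$, where $\phi$ is the factor that does not
depend on $x$. For each $x$, the remaining product $\chi_x$ is a cylinder
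intersection on $K^{k-1}$. By Cauchy-Schwarz and $|\phi|\leq1$,
\begin{align*}
\Delta^2
&\leq\Exp_y\Bigl(\Exp_x\chi_x(y)\,
 \omega\bigl(f(x)\,y_1\cdots y_{k-1}\bigr)\Bigr)^2\\
&=\Exp_{x,x'}\;\Exp_y\;(\chi_x\chi_{x'})(y)\,
 \omega(v\,y_1\cdots y_{k-1}),
\qquad\text{where } v=f(x)+f(x').
\end{align*}
The pairs $x,x'$ with $v=0$ contribute at most $\delta^2$. Fix a pair with
$v\ne0$, so that $y_1\mapsto vy_1$ is a bijection of $K$.

If $k=2$, then $\chi_x\chi_{x'}$ is constant and the expectation over $y$
vanishes. If $k\geq3$, then $\chi_x\chi_{x'}$ is a cylinder intersection on
$K^{k-1}$, and we apply the inductive hypothesis with $k-1$, $\delta^2$,
and the map $y_1\mapsto vy_1$. Its conditions hold because
$(\delta^2)^{2^{k-2}}\geq2^{-n}$ and a bijection has collision probability
$2^{-n}\leq\delta^{2^{k-1}}\leq(\delta^2)^2$. So the expectation over $y$
is at most $2\delta^2$. In both cases, $\Delta^2\leq3\delta^2$.
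\end{proof}

\section{Main Result}\label{sec:main}

The second ingredient says that a function with a spike at the origin must
have noticeable high-order Fourier coefficients.

\begin{lemma}\label{lem:or}
Let $m=d^2$ for an integer $d\geq1$. Every $p:\zoo^m\to\R$ satisfies
\[
\frac{|p(0)|}{2d+1}\leq
\max_{z\ne0}|p(z)|+\sum_{|S|\geq d}|\hat p(S)|.
\]
\end{lemma}

\begin{proof}
Define a linear functional on functions $q:\zoo^m\to\R$ by
\[
L(q)=4^{-d}\sum_{i=-d}^{d}(-1)^i\binom{2d}{d+i}\Exp_{|z|=i^2}q(z).
\]
A product of $s$ distinct variables has average $\binom ts/\binom ms$ over
the strings of weight $t$, which is a polynomial of degree $s$ in $t$.
Hence, if $q$ has degree less than $d$, then $\Exp_{|z|=i^2}q(z)$ is a
polynomial in $i$ of degree less than $2d$. Its $2d$th finite difference
vanishes, which is to say that $L(q)=0$.

The weights $4^{-d}\binom{2d}{d+i}$ sum to $1$. Thus $L$ sends each Fourier
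character to a number in $[-1,1]$, and to $0$ if the character has order
less than $d$. Therefore,
\[
|L(p)|\leq\sum_{|S|\geq d}|\hat p(S)|.
\]
The weight at $i=0$ is the largest of the $2d+1$ weights, and the terms
with $i\ne0$ involve only strings $z\ne0$. Therefore,
\[
|L(p)|\geq\frac{|p(0)|}{2d+1}-\max_{z\ne0}|p(z)|.\qedhere
\]
\end{proof}

We now define the function. For $2\leq k\leq(1-\epsilon)\log n$, set
\[
b=\lceil2\log n\rceil,\qquad
d=\left\lfloor\sqrt{n/(2^kb)}\right\rfloor,\qquad
m=d^2.
\]
Split the first $mb$ bits of $x$ into $m$ blocks of $b$ bits. For
$S\subseteq[m]$, let $x^S\in K$ be the result of keeping the blocks indexed
by $S$ and setting all other bits of $x$ to zero. Define
$g=(g_1,\dots,g_m):K^k\to\zoo^m$ and $F:K^k\to\moo$ by
\[
g_j(x,y)=\lambda\bigl(x^{\{j\}}\,y_1\cdots y_{k-1}\bigr),
\qquad
F(x,y)=-1\iff g(x,y)=0.
\]
Clearly $F$ is computable in polynomial time.

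We need two properties of $g$. First, for fixed $y$, the map
$x\mapsto g(x,y)$ is $\F_2$-linear, so none of its fibers is larger than
its kernel. Hence
\begin{equation}\label{eq:fibers}
\Prob[g=z]\leq\Prob[g=0]\quad\text{for all }z,
\qquad\text{and so}\qquad
\Prob[g=0]\geq2^{-m}.
\end{equation}
Second, $(-1)^{\sum_{j\in S}g_j}=\omega(x^Sy_1\cdots y_{k-1})$, and the map
$x\mapsto x^S$ has collision probability $2^{-b|S|}$. Since $2^kbm\leq n$,
Lemma~\ref{lem:disc} applies with $\delta=2^{-b|S|/2}$. For every cylinder
intersection $\chi$ and every $S\subseteq[m]$, it gives
\begin{equation}\label{eq:parity}
\Bigl|\Exp\bigl[\chi\cdot(-1)^{\sum_{j\in S}g_j}\bigr]\Bigr|
\leq2\cdot2^{-b|S|/2}\leq2n^{-|S|}.
\end{equation}

\begin{restated}
\mainthe
\end{restated}

\begin{proof}
To certify that $F(x,y)=+1$, guess $j\in[m]$. Player~2, who sees $x$,
broadcasts its $j$th block. Player~1, who sees $y$, then broadcasts
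$g_j(x,y)$, and the players accept if this bit is $1$. Thus
$N(-F)\leq\lceil\log m\rceil+b+1=O(\log n)$.

For the lower bound, take a Merlin-Arthur protocol for $F$ of cost $c$.
After the guess, run the randomized stage
$r=\lceil18\ln(12d\,2^c)\rceil=O(c+\log d)$ times and take the majority. By
Hoeffding's inequality, the error drops to at most
$e^{-r/18}\leq2^{-c}/(12d)$. Let $A(x,y)$ be the sum, over all guesses, of
the new acceptance probabilities. There are at most $2^c$ guesses, so
\begin{equation}\label{eq:A}
A\geq\frac12\ \text{ where }g=0,
\qquad
0\leq A\leq\frac1{12d}\ \text{ where }g\ne0.
\end{equation}
Moreover, $A$ is a nonnegative combination of cylinder intersections with
coefficients summing to at most $W=2^{c+cr}$.

Define $p:\zoo^m\to\R$ by
\[
p(z)=2^m\Exp\bigl[A\cdot\mathbf 1_{g=z}\bigr].
\]
Then $\hat p(S)=\Exp[A\cdot(-1)^{\sum_{j\in S}g_j}]$, and
\eqref{eq:parity} gives $|\hat p(S)|\leq2Wn^{-|S|}$. As $m\leq n$,
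\[
\sum_{|S|\geq d}|\hat p(S)|
\leq2W\sum_{s\geq d}\binom ms n^{-s}
\leq2W\sum_{s\geq d}\frac1{s!}
\leq\frac{4W}{d!}.
\]
Put $\theta=2^m\Prob[g=0]$. By \eqref{eq:fibers} and \eqref{eq:A}, we have
$\theta\geq1$, $p(0)\geq\theta/2$, and $0\leq p(z)\leq\theta/(12d)$ for
$z\ne0$. Since $2d+1\leq3d$, Lemma~\ref{lem:or} yields
\[
\frac{\theta}{6d}\leq\frac{\theta}{12d}+\frac{4W}{d!},
\qquad\text{whence}\qquad
W\geq\frac{(d-1)!}{48}.
\]
Taking logarithms gives $c\,(c+\log d)=\Omega(d\log d)$, and therefore
$c=\Omega(\sqrt{d\log d})$. Finally, $n/2^k\geq n^\epsilon$ implies that
$d=\Theta(\sqrt{n/(2^k\log n)})$ and $\log d=\Theta(\log n)$. Thus
$d\log d=\Omega(\sqrt{n/2^k})$ and $c=\Omega((n/2^k)^{1/4})$.

This places $F$ in $\coNP_k^{cc}$ but outside $\MA_k^{cc}$, and hence also
outside $\NP_k^{cc}$.
\end{proof}

\section{On Nondeterministic Complexity}\label{sec:nondet}

For the separation of $\NP_k^{cc}$ from $\coNP_k^{cc}$ alone,
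Lemma~\ref{lem:or} is not needed, and the bound is stronger.

\begin{theorem}
The function $F$ of Section~\ref{sec:main} has $N(F)=\Omega(n/2^k)$.
\end{theorem}

\begin{proof}
The accepting transcripts of an optimal nondeterministic protocol, taken
over all guesses, cover the set $\{g=0\}$ by at most $2^{N(F)}$ cylinder
intersections contained in it. Each of them satisfies
\[
\Exp[\chi]=\Exp\bigl[\chi\cdot(-1)^{g_1+\cdots+g_m}\bigr]
\leq2\cdot2^{-bm/2}
\]
by \eqref{eq:parity}. The set has density at least $2^{-m}$ by
\eqref{eq:fibers}, so $N(F)\geq(b/2-1)m-1=\Omega(n/2^k)$.
\end{proof}

For constant $k$, this is an explicit gap of $O(\log n)$ versus
$\Omega(n)$. By comparison, the explicit gap in~\cite{She22} is $O(\log n)$
versus $\Omega(n/(4^kk^2))^{1-\gamma}$ for any constant $\gamma>0$. That
result has the advantage of holding for a CNF formula. Our argument relies
on field multiplication and does not recover the additional results
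of~\cite{GS,She12,She14,She22} on disjointness and constant-depth circuits.

\end{document}
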